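\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Scheduling unit jobs with exact delays:\\ approximation schemes by rounding and eviction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can one schedule jobs made of two unit operations that must be separated by an exact delay? Minimizing the makespan is strongly NP-hard, and the best known approximation ratios, $3/2$ in the two-machine flow shop and $7/4$ on a single machine, date from 2007. We settle the flow shop problem by giving a deterministic polynomial-time approximation scheme. For total completion time we give approximation schemes in both models, and for the single-machine makespan we lower the ratio to $3/2+\eps$. When the delays are distinct, we determine the optimal single-machine makespan up to a factor $1+o(1)$. This proves an asymptotic form of Nordh's conjecture on perfect Skolem sets.

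\medskip\noindent 2020 Mathematics Subject Classification: Primary 90B35. Secondary 68W25; 05C70; 05B40.
\end{abstract}

\section{Introduction}\label{sec:intro}

A radar sends out a pulse and has to be listening when the echo returns, a known time later. In between it can attend to other targets. How tightly can many such pairs be interleaved? This is the coupled-task problem of Shapiro \cite{Shapiro}. If the first operations run on one machine and the second operations on another, it becomes the two-machine flow shop with exact delays, which arises in chemical processing \cite{LLZ,Ageev}; see \cite{KSC} for a survey of both models. We study their basic case, in which every operation takes one unit of time. An instance is then a list of positive integers $d_1,\dots,d_n$, and a schedule places pairs $(x_j,x_j+d_j)$ on the time axis without collisions.

For operations of arbitrary length there are known limits to approximation. Ageev and Kononov \cite{AK} proved that, unless $\mathrm P=\mathrm{NP}$, the makespan cannot be approximated within $3/2-\eps$ in the flow shop or within $2-\eps$ on a single machine. The unit case has been less clear. It is strongly NP-hard in both models \cite{Yu,YHL}, and Ageev and Baburin \cite{AB} gave algorithms with ratio $3/2$ for the flow shop and $7/4$ for the single machine (see also \cite{BGOR}). To our knowledge these ratios have not been improved, and it has remained open whether either problem has a polynomial-time approximation scheme (PTAS). For total completion time on a single machine, Chen and Zhang \cite{CZ} studied the complexity, and Fischer and Gy\"orgyi \cite{FG} gave constant-factor algorithms, with ratio $3/2$ for unit operations.

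We answer the question for the flow shop. Theorem~\ref{thm:makespan} gives a deterministic PTAS for
\[
F2\mid \text{exact } l_j,\ a_j=b_j=1\mid C_{\max}.
\]
Strong NP-hardness rules out a fully polynomial scheme unless $\mathrm P=\mathrm{NP}$. The same theorem lowers the single-machine ratio from $7/4$ to $3/2+\eps$. For total completion time we obtain a PTAS in both models (Theorem~\ref{thm:sum}). Three of the four unit problems therefore have approximation schemes. We do not settle the fourth, the single-machine makespan (Problem~\ref{prob:single}).

For distinct $d_j$ the single-machine problem is a classical question of design theory. A set $d_1>\dots>d_n$ is a \emph{perfect Skolem set} if $\{1,\dots,2n\}$ splits into pairs with these differences; the case $\{1,\dots,n\}$ is due to Skolem \cite{Skolem}. Nordh \cite{Nordh} conjectured that a parity condition and the inequalities
\[
d_1+\dots+d_m\le m(2n-m),\qquad 1\le m\le n,
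\]
are sufficient. The conjecture is known for $n\le20$ and for special families \cite{Nordh}. Its case $\sum_jd_j=n^2$ is the binary X-ray conjecture of \cite{BMPS}, whose fractional relaxation was proved by Li, Liu, and Yao \cite{LLY} and by Chaudhary and Khandelwal \cite{CK}. We show that every set satisfying Nordh's inequalities can be packed in an interval of length $(2+o(1))n$ (Theorem~\ref{thm:skolem}).

The algorithms work in two stages. The first rounds a linear program to a schedule of almost all jobs (Theorem~\ref{thm:round}). For rare delays we use the R\"odl nibble \cite{Rodl,PS} in its fractional form \cite{Kahn}. Frequent delays violate the codegree condition of the nibble, so we place them beforehand, by independent random matchings on small clusters of time slots. Matching polytopes were used to handle large codegrees by Kahn and Kayll \cite{KK}, and the nibble was derandomized by Grable \cite{Grable}; we prove the weighted, deterministic statements that we need. The second stage inserts the missing jobs. A job with a long delay cannot simply be appended, so we start it shortly before the schedule begins and evict the job that its second operation hits. In the flow shop the evicted job always has a markedly shorter delay, and the process ends quickly (Lemma~\ref{lem:complete}).

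Section~\ref{sec:setup} sets up the linear program and states the rounding theorem, which Section~\ref{sec:round} proves. Section~\ref{sec:schemes} derives the approximation algorithms, and Section~\ref{sec:distinct} treats distinct delays.

\section{Setup and the rounding theorem}\label{sec:setup}

\subsection{Notation}
Job $j$ has an integer delay $l_j\ge0$, and we call $d_j=l_j+1$ its \emph{distance}. \emph{Slot} $x$ of a machine is the time interval $[x-1,x]$. Rounding all start times down keeps a schedule feasible, so we assume that every operation fills a slot. The \emph{placement} $(j,x)$ runs the first operation of $j$ in slot $x$ and the second in slot $x+d_j$. In the flow shop these are slots of the first and the second machine respectively. We write $e(j,x)$ for this pair of slots.

Let $W_T$ be the set of slots numbered $1,\dots,T$, so that $|W_T|=T$ on a single machine and $|W_T|=2T$ in the flow shop. Let $G_T$ be the graph on $W_T$ whose edges are the pairs $e(j,x)$ with $1\le x\le T-d_j$. An edge determines its first slot and its distance. A \emph{partial schedule with horizon $T$} consists of placements $(j,x_j)$ of distinct jobs whose pairs are disjoint edges of $G_T$. It is a \emph{schedule} if it places every job. The makespan is $\max_j(x_j+d_j)$, and the total completion time is $\sum_j(x_j+d_j)$. Statements that name no model apply to both. All accuracy parameters are fixed rationals, and running times are polynomial for fixed values of them. Table~\ref{tab:notation} lists the recurring symbols.

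\begin{table}[ht]
\centering\small
\caption{Notation.}\label{tab:notation}
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Defined in\\
\midrule
$d_j$, $x_j$ & distance and first slot of job $j$ & Section~\ref{sec:setup}\\
$W_T$, $G_T$ & slots up to time $T$; graph of placements & Section~\ref{sec:setup}\\
$z(j,x)$ & fractional schedule & Section~\ref{sec:setup}\\
$t(v)$, $t(v,w)$ & load of a vertex and of a pair & Section~\ref{sec:round}\\
$\pi\cdot t$ & profit of the weights $t$ & Section~\ref{sec:round}\\
\bottomrule
\end{tabular}
\end{table}

\begin{lem}[Greedy insertion]\label{lem:greedy}
Every partial schedule of an instance with $n$ jobs extends, in polynomial time, to a schedule in which each added job has $x_j\le4n$.
\end{lem}

\begin{proof}
Add the jobs one at a time. Each of the at most $n-1$ jobs already placed forbids at most four values of $x_j$.
\end{proof}

\subsection{Fractional schedules}
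A \emph{fractional schedule with horizon $T$} is a family of weights $z(j,x)\ge0$, for $1\le x\le T-d_j$, such that $\sum_xz(j,x)=1$ for every $j$ and the edge weights
\[
z(e)=\sum_{(j,x):\ e(j,x)=e}z(j,x)
\]
lie in the matching polytope of $G_T$, the convex hull of the indicator vectors of matchings. We put $z(j,x)=0$ for all other $x$. Each slot then carries total weight at most one, and the existence of $z$ implies $n\le T$ and $d_j<T$ for all $j$.

In the flow shop $G_T$ is bipartite, so the slot constraints describe the matching polytope. On a single machine one adds the odd-set constraints of Edmonds \cite{Edmonds}, which can be separated in polynomial time \cite{PR}. In both cases one can decide whether a fractional schedule exists, and optimize a linear function over all of them, in time polynomial in $n$ and $T$ \cite{GLS}.

\begin{thm}[Rounding]\label{thm:round}
For every $\delta\in(0,1)$ there are a constant $T_0$ and a deterministic polynomial-time algorithm with the following property. Given a rational fractional schedule $z$ with horizon $T\ge T_0$ and a nonincreasing function $\varphi:\{1,\dots,2T\}\to[0,1]\cap\mathbb Q$, it finds a partial schedule with horizon $T+\lfloor\delta T\rfloor$ such that
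\[
\sum_{j\ \mathrm{placed}}\varphi(x_j)\ \ge\ \sum_{j,x}z(j,x)\,\varphi\bigl(x+\lfloor\delta T\rfloor\bigr)-\delta T .
\]
\end{thm}

We call $\varphi(x)$ the \emph{profit} of a placement or an edge with first slot $x$. For $\varphi\equiv1$ the theorem places all but $\delta T$ jobs.

\section{Rounding a fractional schedule}\label{sec:round}

\subsection{Weights on triples}
Let $t$ be a nonnegative weight function on a family of three-element subsets of a finite set $V$. The \emph{load} $t(v)$ is the total weight of the triples containing $v$, and for $v\ne w$ the \emph{pair load} $t(v,w)$ is the total weight of those containing both. We call $t$ a \emph{fractional matching} if all loads are at most one, and \emph{$\alpha$-spread} if all pair loads are at most $\alpha$. Each triple $e$ has a profit $\pi(e)\in[0,1]$, and $\pi\cdot t=\sum_e\pi(e)t(e)$.

The first lemma says that spread weights can be moved off a random set of deleted vertices at little cost, provided they leave room for it on average. Let $R_i$, $i\in I$, be finitely many independent random subsets of $V$. A vertex \emph{survives} if it lies in none of them. Let $A_v$ be the indicator that $v$ survives, put $p_v=\E A_v$, and for $v\ne w$ put
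\[
c(v,w)=\sum_i\bigl(\PP(v,w\in R_i)+\PP(v\in R_i)\,\PP(w\in R_i)\bigr).
\]

\begin{lem}[Reweighting]\label{lem:survive}
Let $\gamma,\theta\in(0,1]$ and $b\ge1$. Suppose that $t$ is $\theta^2$-spread and that, for every $v$,
\[
p_v\ge\gamma,\qquad t(v)\le p_v,\qquad \sum_{w\ne v}c(v,w)\le b .
\]
Put $\mu_v=t(v)/p_v$ and
\begin{gather*}
\tilde t(e)=t(e)\prod_{v\in e}\frac{A_v}{p_v},\qquad
t'(e)=\frac{\tilde t(e)}{\prod_{v\in e}\max(1,\tilde t(v))},\\
\Phi=\pi\cdot\tilde t-\theta|V|-\frac1\theta\sum_v\bigl(\tilde t(v)-\mu_vA_v\bigr)^2 .
\end{gather*}
\begin{enumerate}[label=(\roman*)]
\item For every outcome, $t'$ is a $\gamma^{-3}\theta^2$-spread fractional matching on the surviving vertices, and $\pi\cdot t'\ge\Phi$.
\item $\E\Phi\ge\pi\cdot t-12\,b\,\gamma^{-6}\theta\,|V|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $t'\le\tilde t\le\gamma^{-3}t$ and $t'(v)\le\tilde t(v)/\max(1,\tilde t(v))\le1$, and $t'$ vanishes on triples with a deleted vertex. The inequality $1-\prod a_v\le\sum(1-a_v)$, for $a_v=1/\max(1,\tilde t(v))$, gives
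\[
\sum_e\bigl(\tilde t(e)-t'(e)\bigr)\le\sum_v\bigl(\tilde t(v)-1\bigr)^+\le\sum_v\bigl|\tilde t(v)-\mu_vA_v\bigr|,
\]
where the last step uses $\mu_vA_v\le1$. Now apply $|y|\le\theta+y^2/\theta$.

(ii) For $S\subseteq V$ let $c(S)$ be the sum of $c(v,w)$ over the unordered pairs in $S$. Fix $i$ and write $q_v=\PP(v\in R_i)$. By the Bonferroni inequalities, $\PP(R_i\cap S=\emptyset)$ and $\prod_{v\in S}(1-q_v)$ are both at least $1-\sum_{v\in S}q_v$. They exceed it by at most $\sum\PP(v,w\in R_i)$ and $\sum q_vq_w$ respectively, with sums over the pairs in $S$. Two products of numbers in $[0,1]$ differ by at most the sum of the absolute differences of their factors. Multiplying over $i$ therefore gives
\begin{equation}\label{eq:indep}
\Bigl|\E\prod_{v\in S}A_v-\prod_{v\in S}p_v\Bigr|\le c(S).
\end{equation}
In particular $\E\tilde t(e)\ge t(e)\bigl(1-\gamma^{-3}c(e)\bigr)$. Put $\Gamma_v=\sum_{e\ni v}t(e)c(e)$. Then
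\begin{equation}\label{eq:Gamma}
\frac13\sum_v\Gamma_v=\sum_et(e)c(e)=\sum_{\{v,w\}}t(v,w)\,c(v,w)\le\frac{\theta^2b|V|}2 .
\end{equation}

Fix $v$ and consider ordered pairs $e,f$ of triples containing $v$. Over the pairs with $|e\cap f|\ge2$, the products $t(e)t(f)$ sum to at most $2\theta^2$. If $e\cap f=\{v\}$, then \eqref{eq:indep} gives
\[
\E\bigl[\tilde t(e)\tilde t(f)\bigr]\le t(e)t(f)\Bigl(\frac1{p_v}+\gamma^{-6}c(e\cup f)\Bigr).
\]
Here $c(e\cup f)$ is $c(e)+c(f)$ plus four terms $c(w,w')$ with $w\in e\setminus\{v\}$ and $w'\in f\setminus\{v\}$. Summed with the weights $t(e)t(f)$, the first two terms give at most $2\Gamma_v$, and the other four give at most
\[
\sum_{e\ni v}t(e)\sum_{w\in e\setminus\{v\}}\ \sum_{w'\ne v,w}c(w,w')\,t(v,w')\le2\theta^2b .
\]
Hence $\E\tilde t(v)^2\le\mu_vt(v)+\gamma^{-6}(2\Gamma_v+4\theta^2b)$, while $\E\tilde t(v)\ge t(v)-\gamma^{-3}\Gamma_v$. Since $A_v\tilde t(v)=\tilde t(v)$ and $\mu_v\le1$,
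\[
\E\bigl(\tilde t(v)-\mu_vA_v\bigr)^2=\E\tilde t(v)^2-2\mu_v\E\tilde t(v)+\mu_vt(v)\le\gamma^{-6}\bigl(4\Gamma_v+4\theta^2b\bigr).
\]
By \eqref{eq:Gamma} these terms sum to at most $10\gamma^{-6}\theta^2b|V|$, and $\E[\pi\cdot\tilde t]\ge\pi\cdot t-\frac12\gamma^{-3}\theta^2b|V|$. Substituting in the definition of $\Phi$ proves (ii).
\end{proof}

\begin{rem}[Finding a good outcome]\label{rem:derand}
Suppose that the data are rational and that each $R_i$ is determined by its own independent choice among boundedly many options. The quantity $\Phi$ is an explicit linear combination of polynomially many products $\prod_{v\in S}A_v$ with $|S|\le5$. When some choices are fixed, the conditional expectation of such a product is the product over $i$ of the conditional probabilities of $R_i\cap S=\emptyset$. Let $\Psi$ be a sum of polynomially many explicit terms, each depending on at most two choices, and let $\lambda$ be rational. All conditional expectations of $\Psi+\lambda\Phi$ are then computable in polynomial time. By fixing the choices one at a time, we find in polynomial time an outcome with $\Psi+\lambda\Phi\ge\E[\Psi+\lambda\Phi]$.
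\end{rem}

The next lemma is a weighted, algorithmic form of the theorem of Frankl, R\"odl, and Pippenger; compare \cite{Kahn,Grable}.

\begin{lem}[Nibble]\label{lem:nibble}
For every $\eps>0$ there are $\alpha(\eps)>0$ and a deterministic polynomial-time algorithm that, given a rational $\alpha(\eps)$-spread fractional matching $t$ and rational profits, finds pairwise disjoint triples with total profit at least $\pi\cdot t-\eps|V|$.
\end{lem}

\begin{proof}
Fix a rational $\rho\in(0,\frac12]$ and put $\lambda_r=1-(1-\rho)^r$. We show by induction on $r$ that, for some $\alpha_r>0$, one can reach profit $\lambda_r\,\pi\cdot t-r\rho^2|V|$ whenever $t$ is $\alpha_r$-spread. For $r=0$ take no triples.

For the step from $r$ to $r+1$, pick each triple $e$ independently with probability $\rho\,t(e)$. Let $R_e=e$ if $e$ is picked, and $R_e=\emptyset$ otherwise. Let $\Psi$ be the total profit of the picked triples minus the number of intersecting pairs of picked triples. Discarding one triple from each such pair leaves a disjoint family $M_0$ with profit at least $\Psi$, and
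\[
\E\Psi\ge\rho\,\pi\cdot t-\sum_v\frac{(\rho\,t(v))^2}2\ge\rho\,\pi\cdot t-\frac{\rho^2|V|}2 .
\]
We have $p_v\ge1-\rho$ and $\sum_wc(v,w)\le4\rho\le2$, so Lemma~\ref{lem:survive} applies to the weights $(1-\rho)t$ with $\gamma=\frac12$ and $b=2$. Choose $\alpha_{r+1}=\theta^2$, with $\theta$ rational and so small that $t'$ is $\alpha_r$-spread and $\E\Phi\ge(1-\rho)\,\pi\cdot t-\rho^2|V|/2$. Since $\rho+(1-\rho)\lambda_r=\lambda_{r+1}$, Remark~\ref{rem:derand} finds an outcome with
\[
\Psi+\lambda_r\,\pi\cdot t'\ \ge\ \Psi+\lambda_r\Phi\ \ge\ \lambda_{r+1}\,\pi\cdot t-\rho^2|V| .
\]
Apply the induction hypothesis to $t'$ on the surviving vertices. The resulting triples avoid $M_0$, and adding $M_0$ completes the step.

Finally take $r=\lceil\rho^{-3/2}\rceil$. As $\rho\to0$ we have $\lambda_r\to1$ and $r\rho^2\to0$, and $\pi\cdot t\le|V|$. The number of rounds depends only on $\eps$, so all numbers keep polynomial size.
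\end{proof}

\subsection{Frequent distances}
If a positive fraction of the jobs share a distance, a single pair of slots can carry a weight that is not small, and Lemma~\ref{lem:nibble} does not apply. However, only boundedly many distances are that frequent. Their edges form a graph of polynomial growth, which the standard ball-growing argument \cite{Awerbuch} cuts into small pieces.

\begin{lem}[Clusters]\label{lem:cluster}
For all $K\ge1$ and $\eps>0$ there is $B=B(K,\eps)$ with the following property. Let $H$ be a subgraph of $G_T$ whose edges have at most $K$ different distances, with nonnegative edge weights that sum to at most one at every slot. Then one can partition $W_T$, in polynomial time, into clusters of at most $B$ slots so that the edges of $H$ between different clusters have total weight at most $\eps|W_T|$.
\end{lem}

\begin{proof}
A walk of length at most $s$ changes the slot number by an integer combination of the $K$ distances with coefficients in $[-s,s]$. So a ball of radius $s$, in any subgraph of $H$, has at most $2(2s+1)^K$ slots. Choose $s_0$ with $(1+\eps)^{s_0}>2(2s_0+1)^K$, and let $B=2(2s_0+1)^K$.

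Take a slot that is not yet in a cluster, and let $U_s$ be the ball of radius $s$ around it in the subgraph induced by all such slots. By the choice of $s_0$, some $s<s_0$ has $|U_{s+1}|\le(1+\eps)|U_s|$. Make $U_s$ a cluster. Every edge from $U_s$ to a remaining slot ends in $U_{s+1}\setminus U_s$, so these edges have total weight at most $\eps|U_s|$. Repeat, and sum over the clusters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Put $\eps=\delta/20$, $h=\lfloor\delta T\rfloor$, and $W=W_{T+h}$. Then $|W|\le4T$, and $h\ge\delta T/2$ for large $T$. Recall that $n\le T$.

\emph{Step 1: smoothing.} Let $\bar z(j,x)=\frac1h\sum_{s=1}^hz(j,x-s)$. As an average of translates of $z$, this is a fractional schedule with horizon $T+h$, and $\bar z(j,x)\le1/h$. Since $\varphi$ is nonincreasing, its profit
\[
P=\sum_{j,x}\bar z(j,x)\varphi(x)
\]
is at least $\sum_{j,x}z(j,x)\varphi(x+h)$. It suffices to reach profit $P-20\eps T$.

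\emph{Step 2: heavy and light jobs.} We define constants that depend only on $\delta$. Let $\eta_0=1$. Given $\eta_i$, put $K_i=\lceil1/\eta_i\rceil$ and $B_i=B(K_i,\eps)$, choose a rational $\theta_i\in(0,1]$ with
\begin{equation}\label{eq:theta}
24B_i\eps^{-6}\theta_i\le\eps,\qquad \eps^{-3}\theta_i^2\le\alpha(\eps),
\end{equation}
and put $\eta_{i+1}=\min(\eta_i/2,\ \delta\theta_i^2/2)$.

Let $m(d)$ be the number of jobs with distance $d$. For some $0\le i<\lceil1/\eps\rceil$, at most $\eps T$ jobs satisfy $\eta_{i+1}T<m(d_j)\le\eta_iT$. Discard these jobs, and write $K,B,\theta$ for $K_i,B_i,\theta_i$. Call a distance $d$, and the jobs and edges with that distance, \emph{heavy} if $m(d)>\eta_iT$ and \emph{light} if $m(d)\le\eta_{i+1}T$. There are at most $K$ heavy distances. The contributions $P_1$ and $P_2$ of the heavy and the light jobs to $P$ are at most $T$ each, and $P_1+P_2\ge P-\eps T$.

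\emph{Step 3: the heavy jobs.} Apply Lemma~\ref{lem:cluster} to the heavy edges with the weights $\bar z(e)$. The heavy edges between clusters have total weight at most $4\eps T$. The matching polytope is closed under restriction to a subgraph and under scaling down. So for each cluster $Q$ there is a random matching $M_Q$ of heavy edges inside $Q$ that contains each such edge $e$ with probability $(1-\eps)\bar z(e)$. Its distribution is found from a linear program of bounded dimension. Choose the $M_Q$ independently, and let $R_Q$ be the set of slots covered by $M_Q$.

Let $N_d$ be the number of chosen edges with distance $d$. Then $\E N_d\le m(d)$ and $\operatorname{Var}N_d\le\sum_Q|Q|^2\le4BT$. Delete $(N_d-m(d))^+$ edges of each heavy distance $d$, and assign the remaining edges to distinct jobs with the right distance. With $\kappa=\eps T/K$, this partial schedule has profit at least
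\[
\Psi=(\text{profit of all chosen edges})-\sum_{d\ \mathrm{heavy}}\Bigl(\kappa+\frac{(N_d-\E N_d)^2}\kappa\Bigr).
\]
The expectation of the last sum is at most $\eps T+4BK^2/\eps$, which is at most $2\eps T$ for large $T$. Hence
\[
\E\Psi\ge(1-\eps)(P_1-4\eps T)-2\eps T\ge P_1-7\eps T .
\]

\emph{Step 4: the light jobs.} Let $V$ consist of $W$ and the light jobs, so $|V|\le5T$. For each placement $(j,x)$ of a light job, give the triple $\{j\}\cup e(j,x)$ the weight $(1-\eps)\bar z(j,x)$ and the profit $\varphi(x)$. Call these weights $t$. A job and a slot have pair load at most $2/h$, and two slots have pair load at most $\eta_{i+1}T/h\le\theta^2$. So $t$ is $\theta^2$-spread for large $T$.

We check the other hypotheses of Lemma~\ref{lem:survive} for the sets $R_Q$. A job always survives and has load $1-\eps$. For a slot $v$, let $y_v$ be the $\bar z$-weight of the heavy edges at $v$ that lie inside its cluster. Then
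\[
p_v=1-(1-\eps)y_v\ge\eps,\qquad t(v)\le(1-\eps)(1-y_v)\le p_v .
\]
Also $c(v,w)\le2$ for two slots of one cluster, and $c(v,w)=0$ otherwise. So the lemma applies with $\gamma=\eps$ and $b=2B$. By \eqref{eq:theta}, $t'$ is $\alpha(\eps)$-spread and
\[
\E\Phi\ge(1-\eps)P_2-\eps|V|\ge P_2-6\eps T .
\]

\emph{Step 5: assembly.} By Remark~\ref{rem:derand} we find matchings $M_Q$ with $\Psi+\Phi\ge P-14\eps T$. Lemma~\ref{lem:nibble}, applied to $t'$, places light jobs on surviving slots with profit at least $\Phi-5\eps T$. Together with the heavy jobs of Step 3 they form a partial schedule with profit at least $P-19\eps T$. Only finitely many indices $i$ can occur, so one $T_0$ serves for all of them.
\end{proof}

\section{Approximation algorithms}\label{sec:schemes}

\subsection{Makespan}
Theorem~\ref{thm:round} omits few jobs, but their distances may be comparable to the whole horizon. We insert them by a chain of displacements. Such chains go back to Hall's theorem on differences of permutations of an abelian group \cite{Hall}; here the direction of time keeps them short.

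\begin{lem}[Completion by eviction]\label{lem:complete}
Suppose that $d_j<T$ for all $j$ and that a partial schedule with horizon $T$ omits $q$ jobs. Put $g=\lfloor\sqrt{2qT}\rfloor+1$. One can find, in polynomial time, a schedule of all jobs with makespan at most
\begin{enumerate}[label=(\roman*)]
\item $T+4g+4q$ in the flow shop;
\item $\frac32T+4g+4q$ on a single machine.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=2g$ in case (i) and $D=T/2+2g$ in case (ii). Call job $j$ \emph{long} if $d_j>D$ and \emph{short} otherwise. For the moment we allow slots with nonpositive numbers. The $g$ slots $-2g+1,\dots,-g$ of the first (or only) machine are the \emph{anchors}. A job is \emph{anchored} if its first operation is in an anchor, and \emph{old} if it still has its placement from the given partial schedule.

\emph{The procedure.} While some long job $j$ is unplaced, choose an unused anchor $x$ such that the second slot of $(j,x)$ is not used by an anchored job. Place $j$ at $x$. If an old job $j'$ uses the second slot of $(j,x)$, remove $j'$. Anchored jobs are never removed.

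\emph{Distances decrease.} The number $y=x+d_j$ of the second slot satisfies
\[
0\le D-2g<y\le d_j-g<T .
\]
In particular that slot is not an anchor. If it holds the second operation of $j'$, then $d_{j'}=y-x_{j'}<d_j-g$, because $x_{j'}\ge1$. In the flow shop this is the only possibility. On a single machine the slot may hold the first operation of $j'$. Then $d_{j'}\le T-y<T/2$, so $j'$ is short.

Each omitted job thus starts a chain in which the distance drops by more than $g$ from one long job to the next. A chain anchors at most $T/g$ jobs and ends with at most one unplaced job, which is short. Hence at most $qT/g<g/2$ jobs are anchored at any time. Each of them rules out at most two anchors for the next job, so the procedure can always continue.

\emph{The short jobs.} At most $q$ short jobs remain, and all slots after $T$ are free. Schedule these jobs by themselves with Lemma~\ref{lem:greedy}, so that their first slots are at most $4q$, and translate them by $T$. They finish by time $T+4q+D$. Translating the whole schedule by $2g$ makes all slot numbers positive and gives makespan at most $T+4q+D+2g$.
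\end{proof}

\begin{thm}[Makespan]\label{thm:makespan}
For every $\eps>0$ there is a deterministic polynomial-time algorithm that schedules unit jobs with exact delays with makespan at most
\begin{enumerate}[label=(\roman*)]
\item $(1+\eps)\,\OPT$ in the two-machine flow shop;
\item $(\frac32+\eps)\,\OPT$ on a single machine.
\end{enumerate}
\end{thm}

\begin{proof}
Let $d_{\max}=\max_jd_j$, so that $\OPT>d_{\max}$. Lemma~\ref{lem:greedy} gives a schedule with makespan at most $d_{\max}+4n$. If $d_{\max}\ge4n/\eps$, this is at most $(1+\eps)\OPT$.

Otherwise $\OPT\le4n(1+1/\eps)$, and we can compute the least $T$ for which a fractional schedule with horizon $T$ exists. Clearly $T\le\OPT$. Fix a small $\delta\in(0,1)$, and take $T_0\ge1/\delta$ as in Theorem~\ref{thm:round}. If $T<T_0$, then $n$ and all $d_j$ are less than $T_0$, and exhaustive search finds an optimal schedule.

If $T\ge T_0$, Theorem~\ref{thm:round} with $\varphi\equiv1$ gives a partial schedule with horizon $T+\lfloor\delta T\rfloor\le2T$ that omits $q\le\delta T$ jobs. Apply Lemma~\ref{lem:complete}, in which now $g\le(2\sqrt\delta+\delta)T$. With $\sigma=1$ in case (i) and $\sigma=\frac32$ in case (ii), the makespan is at most
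\[
\bigl(\sigma(1+\delta)+8\sqrt\delta+8\delta\bigr)T .
\]
This is at most $(\sigma+\eps)\OPT$ if $\delta$ is small enough in terms of $\eps$.
\end{proof}

The last paragraph of the proof also shows that, in the flow shop, the ratio of the optimum to the least fractional horizon $T$ tends to one as $T\to\infty$. On a single machine the factor $\frac32$ in Lemma~\ref{lem:complete} cannot be lowered, even for $q=1$.

\begin{ex}\label{ex:jump}
On a single machine, $d$ jobs with distance $d$ fill the slots $1,\dots,2d$ exactly. Among $d+1$ such jobs, two start in the same residue class modulo $d$. They use four different slots of that class, so the makespan is at least $3d+1$.
\end{ex}

\begin{prob}\label{prob:single}
Is there a PTAS for the makespan of unit jobs with exact delays on a single machine?
\end{prob}

\subsection{Total completion time}
The jump in Example~\ref{ex:jump} is caused by one late job, which has little effect on the sum of the completion times. For that objective the two models can be treated alike.

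\begin{thm}[Total completion time]\label{thm:sum}
There is a deterministic PTAS for minimizing the total completion time of unit jobs with exact delays, both on a single machine and in the two-machine flow shop.
\end{thm}

\begin{proof}
Fix $\eps\in(0,1)$. Write $\OPT=X^*+\sum_jd_j$, where $X^*$ is the least possible value of $\sum_jx_j$. The first slots are distinct, so $X^*\ge n^2/2$. In an optimal schedule every $x_j$ is at most $4n$, since otherwise we could remove job $j$ and reinsert it earlier by Lemma~\ref{lem:greedy}. In particular, instances with bounded $n$ can be solved by enumeration, and we assume that $n$ is large.

\emph{Very long jobs.} If more than $\eps n$ jobs have $d_j>n/\eps^2$, then $\OPT\ge n^2/\eps$. The schedule of Lemma~\ref{lem:greedy} then costs at most $4n^2+\sum_jd_j\le(1+4\eps)\OPT$. So suppose that the set $J$ of jobs with $d_j\le n/\eps^2$ has $|J|\ge(1-\eps)n$.

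\emph{The linear program.} Put $T=4n+\lfloor n/\eps^2\rfloor$. An optimal schedule, restricted to $J$, has horizon $T$. Minimizing over the fractional schedules of $J$ with horizon $T$, we therefore find one with
\[
X:=\sum_{j,x}x\,z(j,x)\le X^* .
\]

\emph{Rounding.} Apply Theorem~\ref{thm:round} with $\varphi(x)=(1-\frac{x}{4n})^+$ and $\delta=\eps/(4+\eps^{-2})$, so that $\delta T\le\eps n$. The resulting partial schedule has profit
\[
P\ \ge\ |J|-\frac{X+|J|\,\eps n}{4n}-\eps n\ \ge\ n-\frac X{4n}-3\eps n .
\]
Remove the jobs with $x_j>4n$, which have profit zero. Every job that stays has $x_j=4n(1-\varphi(x_j))$. Insert all other jobs of the instance with $x_j\le4n$ by Lemma~\ref{lem:greedy}. Then
\[
\sum_jx_j\le4n(n-P)\le X+12\eps n^2\le(1+24\eps)X^* ,
\]
so the total completion time is at most $(1+24\eps)\OPT$.
\end{proof}

\section{Distinct delays and Skolem sets}\label{sec:distinct}

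In this section there is a single machine, and $d_1>\dots>d_n$. A schedule with horizon $T$ is a family of disjoint pairs in $\{1,\dots,T\}$ with these differences. The differences of $m$ disjoint pairs add up to at most the sum of the $m$ largest slots minus the sum of the $m$ smallest. So a schedule can exist only if
\begin{equation}\label{eq:density}
T\ge2n\qquad\text{and}\qquad d_1+\dots+d_m\le m(T-m)\quad(1\le m\le n).
\end{equation}
For $T=2n$ these are the inequalities in Nordh's conjecture.

\begin{thm}[Nordh's conjecture, asymptotically]\label{thm:skolem}
For every $\eps>0$ there is $T_1$ such that the following holds. If $T\ge T_1$ and the positive integers $d_1>\dots>d_n$ satisfy \eqref{eq:density}, then there are $n$ disjoint pairs of integers in $[1,(1+\eps)T]$ with differences $d_1,\dots,d_n$.
\end{thm}

Thus the optimal makespan for distinct delays is $(1+o(1))$ times the least $T$ satisfying \eqref{eq:density}, uniformly as $n\to\infty$. By Example~\ref{ex:jump} this is false if repetitions are allowed.

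We first prove the fractional statement. Its case $T=2n$, $\sum_jd_j=n^2$ is equivalent to \cite[Theorem~1.7]{LLY}. The treatment of the large differences below is the convex-minorant lemma of \cite{CK}, whose short proof we include.

\begin{lem}[Fractional packing]\label{lem:fractional}
If $T$ is even and \eqref{eq:density} holds, there are rational weights $z(j,x)\ge0$, $1\le x\le T-d_j$, such that $\sum_xz(j,x)=1$ for every $j$ and every slot carries total weight at most one.
\end{lem}

\begin{proof}
For $u:\{1,\dots,T\}\to[0,\infty)$ and $1\le d<T$ put $\hat u(d)=\min_x\bigl(u(x)+u(x+d)\bigr)$. By Farkas' lemma it suffices to prove that, for every such $u$,
\begin{equation}\label{eq:dual}
\sum_j\hat u(d_j)\le\sum_xu(x).
\end{equation}

\emph{Normalization.} Write $T=2N$. Averaging $u$ with its mirror image keeps the right side of \eqref{eq:dual} and does not decrease $\hat u$. Subtracting $\min u$ from $u$ lowers the left side by $2n\min u$ and the right side by $2N\min u$, and $n\le N$. So we may assume that
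\[
u(N-i)=u(N+1+i)=f(i)\quad(0\le i<N),\qquad f\ge0,\qquad f(i_0)=0
\]
for some $i_0$. Define $\psi$ on $[0,N-1]$ to be zero on $[0,i_0]$, and on $[i_0,N-1]$ to be the largest convex function with $\psi(i)\le f(i)$ at the integers. Then $\psi$ is nonnegative, nondecreasing, and convex, and $w=f-\psi\ge0$ at the integers. We claim that
\begin{equation}\label{eq:excess}
\sum_{d=1}^{T-1}\Bigl(\hat u(d)-2\psi\bigl(\tfrac{d-1}2\bigr)\Bigr)^+\le2\sum_{i=0}^{N-1}w(i).
\end{equation}

\emph{Small differences.} For $d\le2i_0+1$, the pair that starts at $N-i_0$ gives $\hat u(d)\le u(N-i_0+d)$. These values of $d$ contribute at most $2\sum_{i<i_0}w(i)$ to \eqref{eq:excess}.

\emph{Large differences.} The graph of $\psi$ on $[i_0,N-1]$ is the lower convex hull of the points $(i,f(i))$. So that interval splits into pieces $[a,a']$ with integer ends, on which $\psi$ is affine and $w(a)=w(a')=0$. Put $s=d-1$, and note that $\hat u(d)\le f(i)+f(i')$ whenever $i+i'=s$. For $2a\le s\le a+a'$ this gives
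\[
\hat u(d)\le f(a)+f(s-a)=2\psi(s/2)+w(s-a).
\]
For $a+a'\le s\le2a'$ it gives $\hat u(d)\le2\psi(s/2)+w(s-a')$ in the same way. The piece therefore contributes at most $2\sum_{a<i<a'}w(i)$, and summing over the pieces proves \eqref{eq:excess}.

\emph{Majorization.} By \eqref{eq:density}, $\sum_{j\le m}\frac{d_j-1}2\le\sum_{j\le m}(N-j)$ for every $m\le n$. Both sequences decrease, and $\psi$ is convex and nondecreasing. The weak majorization inequality \cite{MOA} gives
\[
\sum_{j=1}^n\psi\bigl(\tfrac{d_j-1}2\bigr)\le\sum_{j=1}^n\psi(N-j)\le\sum_{i=0}^{N-1}\psi(i).
\]
The $d_j$ are distinct, so \eqref{eq:excess} now yields $\sum_j\hat u(d_j)\le2\sum_i\bigl(\psi(i)+w(i)\bigr)=\sum_xu(x)$.
\end{proof}

To place every job we keep a random set of slots in reserve, as is usual with the nibble. This needs spare capacity in every slot, which we create by starting a small part of each job before time zero.

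\begin{proof}[Proof of Theorem~\ref{thm:skolem}]
Condition \eqref{eq:density} persists when $T$ increases, so we may assume that $T$ is even. Fix an integer $k\ge12$. For large $T$ choose a multiple $g$ of $k+1$ with $T/k\le g\le2T/k$. We pack the pairs in $W=\{-2g+1,\dots,T+g\}$. This suffices, because $|W|\le(1+6/k)T$ and $k$ is arbitrary. Limits below are taken as $T\to\infty$ with $k$ fixed.

\emph{Step 1: spare capacity.} Let $z_0$ be the average of the translates by $0,\dots,g-1$ of the weights in Lemma~\ref{lem:fractional}. Its load is at most one on the positive slots and zero on the others. Let $z_1$ give weight $1/g$ to each of the placements
\[
\Bigl(j,\ -\Bigl\lfloor\frac{T-d_j}k\Bigr\rfloor-s\Bigr),\qquad 0\le s<g .
\]
Their first slots lie in $\{-2g+1,\dots,0\}$ and put load at most $n/g\le k/2$ on each slot there. Their second slots are $y(d_j)-s$, where $y(d)=d-\lfloor(T-d)/k\rfloor$. The function $y$ is strictly increasing on $\mathbb Z$ and satisfies $y(d+k)=y(d)+k+1$, so it takes exactly $k$ values among any $k+1$ consecutive integers. Since the $d_j$ are distinct and $k+1$ divides $g$, the second operations put load at most $k/(k+1)$ on each slot.

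Let $z=(1-\frac1{2k})z_0+\frac1{2k}z_1$ and $\eta=\frac1{2k(k+1)}$. Under $z$ every job has total weight one, every placement has weight at most $1/g$, the positive slots have load at most $1-\eta$, and the other slots have load at most $\frac12$.

\emph{Step 2: the reserve.} Let $V$ consist of $W$ and the jobs, so $|V|\le2T$. Give the triple $\{j\}\cup e(j,x)$ the weight $z(j,x)$ and the profit one. Two slots lie in at most one triple, so these weights are $(2/g)$-spread. Reserve each slot $v$ independently with probability $\eta$, and let $R_v=\{v\}$ if $v$ is reserved and $R_v=\emptyset$ otherwise. Lemma~\ref{lem:survive} applies with $\gamma=\frac12$, $b=1$, and $\theta=\sqrt{2/g}$. It gives a fractional matching $t'$ that avoids the reserved slots, is $(16/g)$-spread, and has expected total weight at least $n-o(T)$. Its total weight never exceeds $n$, because each triple contains a job. Put $\beta=\eta^2/(8k)$. By Markov's inequality, $t'$ has total weight at least $n-\beta T/2$ with probability $1-o(1)$.

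Each job has at least $3g$ placements in $W$, and each of them meets at most two others. Fix $g$ pairwise disjoint placements for each job. The number of these with both slots reserved is binomial with mean $\eta^2g$. By the Chernoff bound, with probability at least $1-ne^{-\eta^2g/8}=1-o(1)$ this number is at least $\eta^2g/2$ for every job. Fix an outcome with both properties.

\emph{Step 3: packing.} Lemma~\ref{lem:nibble}, applied to $t'$ with error $\beta/4$, places all but at most $\beta T$ jobs on unreserved slots. Put the remaining jobs in the reserve one at a time. Each job put there blocks at most two of the disjoint reserved placements of any other job. Since $2\beta T\le\eta^2g/4$, a free placement is always available.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

With unit operations, the time-indexed linear program can be rounded in both models at the price of a small fraction of the jobs. Those jobs are cheap to add when the objective is total completion time, and eviction makes them cheap for the flow shop makespan as well. We close with three questions.

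The main one is Problem~\ref{prob:single}. By Example~\ref{ex:jump}, omitting one job can shorten the optimum by a factor close to $\frac32$, so a better ratio cannot come from a general completion lemma alone. It seems to require a rounding that loses no job at all on such instances.

A second question is the running time. The constant $T_0$ in Theorem~\ref{thm:round} comes from iterating Lemma~\ref{lem:cluster} on the order of $1/\delta$ times, so our schemes are of theoretical interest only. Is there a scheme for the flow shop whose running time is singly exponential in a power of $1/\eps$?

Finally, the exact form of Nordh's conjecture is still open, and our proof gives no useful rate for the $o(T)$ extra slots in Theorem~\ref{thm:skolem}. A natural next step would be to show that \eqref{eq:density} guarantees a packing in $T+O(\sqrt T)$ slots.

\end{document}
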